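# Low-Temperature QED in a Magnetic Field beyond One Loop

Claude

*Autonomous unpublished manuscript*

## Abstract

The low-temperature expansion of the effective Lagrangian of QED$_{3+1}$ in a uniform magnetic field at finite chemical potential is extended to first order in $\alpha$. The electron mass and the number of occupied Landau levels are arbitrary. The two-loop term contains $\alpha T^2\ln T$. Ring diagrams, which we reduce to a single frequency sum, cancel this logarithm below the plasma frequency. The $\alpha\ln\alpha$ and $\alpha$ corrections to the $T^2$ coefficient are obtained as finite sums over the occupied levels.

## 1 Introduction

The one-loop effective Lagrangian of QED is known for arbitrary temperature $T$, chemical potential $\mu$ and magnetic field $B$ [1]. At $T=0$ its medium part is a finite sum over the occupied Landau levels [2], and Zeitlin [3] found the $T^2$ correction in the same form. The later treatments of the low-temperature regime in Refs. [4–6] also concern the ideal gas.

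Less is known about the interaction. The two-loop potential in a magnetic field was studied in Ref. [7]. Sahu [8] expanded at low temperature an approximate expression based on that work. It omits the radiative shift of the levels and the thermal photons, and it contains no resummation. Its $T^2$ term has neither $\ln T$ nor $\ln\alpha$, and disagrees with ours. The two-loop pressure of Refs. [9,10] and the resummed $T=0$ pressure of Ref. [11] are restricted to the lowest Landau level, and the two-loop thermal corrections of Ref. [12] refer to $\mu=0$. To our knowledge the complete order-$\alpha$ coefficient of $T^2$ has not been obtained, even for one occupied level.

We calculate it here. Below the plasma frequency $\omega_p$ the thermal part of the effective Lagrangian is

$$
\Delta\mathcal L=\frac{eBT^2}{12}\sum_n b_n\left[\frac1{v_n}-\frac{\alpha}{2\pi}\,\frac{1-v_n^2}{v_n^2}\,\ln\frac1\alpha+O(\alpha)\right],\tag{1}
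$$

where $v_n$ is the Fermi velocity of level $n$ and $b_n=2-\delta_{n0}$. The first term is the result of Ref. [3]. The $O(\alpha)$ term is given in full in Eq. (28), and Eq. (26) covers any ratio $T/\omega_p$.

Several ideas come from the theory at $B=0$. There, Coulomb exchange produces a logarithm of $T$ that is cut off by screening [13], while magnetic exchange leaves one [14]. The separation of hard and soft momenta at $T\sim\omega_p$ follows Ref. [15]. The sound-like waves that enter our result were found by Konstantinov and Perel' [16]. The calculation is perturbative: the coefficients are derived exactly, and the order of the omitted diagrams is determined by power counting, as is usual in thermal field theory.

We start from

$$
\mathcal L=-\tfrac14F_{\mu\nu}F^{\mu\nu}+\bar\psi\,(i\hat\partial-e\hat A+\mu\gamma_0-m)\,\psi,\qquad \hat p\equiv\gamma\cdot p,\tag{2}
$$

with $\mathbf B$ along $z$, $h\equiv eB>0$ and $\mu>m>0$. The mass $m$ and $\alpha=e^2/4\pi$ are renormalized on shell, and a uniform background neutralizes the charge. The effective Lagrangian is the one-particle-irreducible functional of the mean field $B$, and $\Delta\mathcal L=\mathcal L^{\rm eff}(T)-\mathcal L^{\rm eff}(0)$ at fixed $\mu$ and $B$. We write

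$$
M_n^2=m^2+2hn,\quad p_n=\sqrt{\mu^2-M_n^2},\quad v_n=\frac{p_n}{\mu}=\tanh\theta_n,\quad
\nu=\sum_n\frac{b_n}{v_n},\quad r_n=\frac{b_nM_n^2}{p_n^2}.\tag{3}
$$

Unless indicated otherwise, level sums run from $0$ to $N$, the integer part of $(\mu^2-m^2)/2h$. The quantities $m$, $\mu$, $\sqrt h$, $\mu-M_N$ and $M_{N+1}-\mu$ are held fixed as $\alpha\to0$. We denote their common scale by $\Lambda$ and assume $T\ll\Lambda$. The Fermi and Bose distributions are $f$ and $n_B$, and $\gamma$ without an index is Euler's constant.

At one loop the $T=0$ density is $(h/2\pi^2)\sum b_np_n$. The Sommerfeld expansion, with free photons added, gives

$$
\Delta\mathcal L_1=\frac{h\nu T^2}{12}+c_4T^4+O(T^6),\qquad
c_4=\frac{\pi^2}{45}+\frac{7\pi^2h}{240}\sum_n\frac{b_n\mu M_n^2}{p_n^5}.\tag{4}
$$

## 2 Soft photons and the order of the diagrams

Let $Q=(\omega,\mathbf k_\perp,k)$ be a Euclidean photon momentum, with $q^2=\omega^2+k^2$ and $Q^2=q^2+k_\perp^2$. For $Q\ll\Lambda$, pair creation and transitions between levels have energy denominators of order $\Lambda$. Their contribution to the polarization operator is therefore analytic in $Q$.

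The singular terms come from particle-hole pairs within one level, near the Fermi points $\pm p_n$. At leading order these obey the kinetic equation $(\partial_t\pm v_n\partial_z)\delta f=-eE_z\,\partial f/\partial p_z$, with $b_nh/2\pi$ states per unit area. At real frequency $\Omega$ the induced current is $j_z=i\Omega E_z\sum_n a_n/(\Omega^2-v_n^2k^2)$, with $a_n$ defined below. Transversality forbids adding a constant matrix to this response. Hence

$$
\Pi_{\mu\nu}=R\,\tilde n_\mu\tilde n_\nu+\Pi^{(1)}_{\mu\nu}+O(\alpha Q^2,\alpha T^2),\qquad \tilde n=(k,\mathbf 0,-\omega)/q,\tag{5}
$$

$$
R=q^2\sum_n\frac{a_n}{\omega^2+v_n^2k^2},\qquad a_n=\frac{2\alpha h}{\pi}\,b_nv_n.\tag{6}
$$

The term $\Pi^{(1)}=O(\alpha\Lambda Q)$ contains the Hall conductivity. It is rational and homogeneous of degree one, so it is odd in $Q$. Since $\Pi_{\mu\nu}(Q)=\Pi_{\nu\mu}(-Q)$, it is antisymmetric. In every direction of the $(\omega,k)$ plane,

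$$
\omega_p^2\le R\le m_D^2,\qquad \omega_p^2=\sum_na_n,\qquad m_D^2=\sum_n\frac{a_n}{v_n^2}=\frac{2\alpha h\nu}{\pi}.\tag{7}
$$

We now find the diagrams that contribute at order $\alpha\Lambda^2T^2$. The temperature enters through lines of small frequency and small $z$-momentum, the momentum of an electron being counted from a Fermi point. Consider a vacuum graph made of such lines, with $F$ electron loops and $J$ photon lines. Irreducibility implies $J\ge F$, with equality only for rings.

Let the longitudinal momenta be of order $T$ and the transverse photon momenta of order $k_\perp\gtrsim T$. The $J+1$ longitudinal integrations and $2J$ electron propagators together give $T^2$. Each electron loop gives the degeneracy $h$. The $J-F+1$ transverse integrations and $J$ photon propagators give $k_\perp^{2-2F}$. The graph is thus of order

$$
\alpha hT^2\left(\frac{\alpha h}{k_\perp^2}\right)^{F-1}\alpha^{J-F}.\tag{8}
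$$

The case $J=F=1$ is the two-loop graph, to which all $k_\perp$ contribute. Rings with $F\ge2$ are of the same order when $k_\perp^2\sim\alpha h$, and must be summed. After this summation the polarization $\tilde n$ has the propagator $1/(Q^2+R)\le1/(k_\perp^2+\omega_p^2)$. The bracket in Eq. (8) is then at most of order one, and every graph with $J>F$ is $O(\alpha^2hT^2)$. The other polarization couples to the Fermi points with an extra factor $Q/\Lambda$ at each vertex. This compensates the pole of its propagator, so it counts as a contact interaction of order $\alpha$.

Lines with longitudinal momenta of order $\Lambda$ form subgraphs that act as local vertices. They shift $p_n$ and $v_n$ by $O(\alpha)$ and generate four-electron couplings of order $\alpha$, including backscattering. These couplings are dimensionless in $1+1$ dimensions, so each changes the $T^2$ term by a relative amount $\alpha$, up to logarithms. Vertices with more legs or derivatives carry powers of $T/\Lambda$. The first-order effect of all these vertices is contained in the two-loop graph, which we keep in full.

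In the rings with $F\ge2$ only the first term of Eq. (5) is needed. The last term contributes at the order of the remainder below. The antisymmetric $\Pi^{(1)}$ has zero trace with the symmetric resummed propagator, so it first enters at second order, as $\alpha^2\Lambda^2T^2$. It requires resummation only for $k_\perp\lesssim\alpha\Lambda$, where the photon becomes a helicon of velocity $\sim k_\perp/\alpha\Lambda$. That region gives $T^2\int d^2k_\perp\,\alpha\Lambda/k_\perp\sim\alpha^2\Lambda^2T^2$ as well.

We conclude that

$$
\Delta\mathcal L=\Delta\mathcal L_1+\Delta\mathcal L_2+\Delta\mathcal L_{\rm ring}+O(\alpha^2\Lambda^2T^2,\ \alpha T^4),\tag{9}
$$

$$
\mathcal L_{\rm ring}=-\frac T2\sum_{\omega=2\pi lT}\int\frac{d^3k}{(2\pi)^3}\left[\ln\left(1+\frac R{Q^2}\right)-\frac R{Q^2}\right].\tag{10}
$$

The subtraction in Eq. (10) removes the part already counted in the two-loop term $\mathcal L_2$. Remainders are understood up to powers of $\ln\alpha$ and $\ln(\Lambda/T)$.

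## 3 Low-temperature expansion of the two-loop term

Let $p=(p_0,p_z)$ be a Minkowski two-vector and $\pi_\perp$ the transverse kinetic momentum. The electron propagator is proportional to

$$
\sum_{n\ge0}\frac{(\hat p+\hat\pi_\perp+m)E_n}{p^2-M_n^2},\qquad E_n=P_+|n\rangle\langle n|+P_-|n-1\rangle\langle n-1|.
$$

Here $P_\pm$ are spin projectors and $|n\rangle$ are the oscillator states of the cyclotron motion. The operator $\hat\pi_\perp$ connects the two terms of $E_n$ with amplitude $\sqrt{2hn}$. Up to a phase, the matrix elements of a transverse plane wave are

$$
I_{nn'}=\sqrt{n'!/n!}\;x^{(n-n')/2}e^{-x/2}L_{n'}^{n-n'}(x)\quad(n\ge n'),\qquad x=k_\perp^2/2h,
$$

with $I_{n'n}=(-1)^{n-n'}I_{nn'}$, and $I=0$ if an index is negative. We use

$$
\gamma^\mu P_\pm\gamma_\mu=2,\qquad \gamma^\mu\hat pP_\pm\gamma_\mu=-2\hat pP_\mp,\qquad \gamma^\mu\hat\pi_\perp E_n\gamma_\mu=-2\hat\pi_\perp E_n.
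$$

The trace of the two-loop graph in Feynman gauge is then $4\mathcal N_{nn'}$, where

$$
\mathcal N_{nn'}=m^2U+(m^2-p\cdot p')\,V+4hW,\tag{11}
$$

$$
U=I_{nn'}^2+I_{n-1,n'-1}^2,\qquad V=I_{n,n'-1}^2+I_{n-1,n'}^2,\qquad W=\sqrt{nn'}\,I_{nn'}I_{n-1,n'-1}.
$$

Apart from counterterms,

$$
\mathcal L_2=\frac{e^2h}{\pi}\sum_{n,n'\ge0}T^2\sum_{p_0,p_0'}\int\frac{dp_z\,dp_z'\,d^2k_\perp}{(2\pi)^4}\,
\frac{\mathcal N_{nn'}}{(M_n^2-p^2)(M_{n'}^2-p'^2)\,[k_\perp^2-(p-p')^2]},\tag{12}
$$

with $p_0=\mu+i(2l+1)\pi T$.

The frequency sums are the same as at $B=0$ [17]. They put one or two lines on shell, with weight $-f/2\varepsilon$ for an electron of energy $\varepsilon$ and $n_B/2|\mathbf k|$ for a photon. Positrons contribute exponentially small terms. At the cyclotron resonances the full numerator $f(1-f')(1+n_B)-f'(1-f)n_B$ vanishes by detailed balance, so each term may be taken as a principal value. There are three kinds of thermal terms.

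**One electron on shell.** This term replaces $M_n^2$ in $\mathcal L_1$ by $M_n^2+\alpha d_n/\pi$, where $\alpha d_n/\pi$ is the real part of the spin-averaged radiative shift in vacuum. From Eq. (4) its thermal part is

$$
\frac{\alpha hT^2}{24\pi}\,Y,\qquad Y=\sum_n\frac{b_n\mu\,d_n}{p_n^3}.\tag{13}
$$

The vacuum shift is known [18]. For completeness we obtain it from Eq. (12). Giving the two vacuum lines proper times $su$ and $s(1-u)$ replaces $p'$ by $(1-u)p$ in $\mathcal N$. Put

$$
\eta=e^{-2hsu},\qquad t=2hs(1-u),\qquad D=1+t-\eta,\qquad \chi=(1+t\eta-\eta)/D.
$$

Gaussian averaging of the displaced oscillator operators $\eta^{a^\dagger a}$ and $\eta^{a^\dagger a}a^\dagger$ gives

$$
\sum_{n'\ge0}\eta^{n'}\!\int_0^\infty\! dx\,e^{-tx}I_{nn'}^2=\frac{\chi^n}{D},\qquad
\sum_{n'\ge0}\eta^{n'}\!\int_0^\infty\! dx\,e^{-tx}W=\frac{n\eta t\chi^{n-1}}{D^2}.
$$

After subtracting the mass counterterm we have

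$$
d_n={\rm Re}\int_0^{i\infty}\!ds\int_0^1\!du\;e^{-su^2m^2}\left[\frac{2hZ_n}{b_nD}\,e^{2hnsu(1-u)}-\frac{m^2(1+u)}s\right],\tag{14}
$$

where $Z_0=m^2(1+u\eta)$ and, for $n\ge1$,

$$
Z_n=\chi^{n-1}\Big[m^2(\chi+\eta)+\big(m^2-(1-u)M_n^2\big)(1+\eta\chi)+4hn\eta t/D\Big].
$$

The contour passes just to the right of the imaginary axis. For $h\ll m^2$, Eq. (14) gives $d_0\simeq-h/2$, which is Schwinger's anomalous moment.

**A photon on shell.** These terms sum to $-\int d^3k\,n_B\,\Pi_{\mu\mu}/[(2\pi)^32|\mathbf k|]$, with $\Pi$ evaluated on the light cone. Since $|\mathbf k|\sim T$, Eq. (5) applies. With $\vartheta$ the angle between $\mathbf k$ and $\mathbf B$, it gives $\Pi_{\mu\mu}=\sum a_n\sin^2\vartheta/(1-v_n^2\cos^2\vartheta)$. The radial integral is $T^2/24$, and the angular average yields

$$
\frac{\alpha hT^2}{24\pi}\Big[-2\nu+2\sum_nr_n\theta_n\Big]+O(\alpha T^4).\tag{15}
$$

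**Two electrons on shell.** Introduce rapidities by $p=M_n(\cosh\theta,\sinh\theta)$. The kernel depends only on their difference:

$$
\mathcal L_x=\frac{\alpha h}{16\pi^3}\sum_{n,n'\ge0}\int d\theta\,d\theta'\,f(M_n\cosh\theta)\,f(M_{n'}\cosh\theta')\,K_{nn'}(\theta-\theta'),\tag{16}
$$

$$
K_{nn'}(\theta)={\rm P}\!\!\int_0^\infty\frac{\mathcal N_{nn'}\,dx}{x+\xi},\qquad
p\cdot p'=M_nM_{n'}\cosh\theta,\qquad \xi=\frac{2p\cdot p'-M_n^2-M_{n'}^2}{2h}.\tag{17}
$$

In particular $K_{00}=m^2e^\xi E_1(\xi)$, where $E_1$ is the exponential integral. This reproduces the term bilinear in the Fermi functions in Eq. (8) of Ref. [10]. Its nonrelativistic limit is the exchange kernel of Ref. [19].

Write each $f$ as an average of step functions over a Fermi energy $E$, with weight $-f'(E)$. This weight has mean $\mu$ and variance $\pi^2T^2/3$. Let $G_{nn'}$ be the even function with $G_{nn'}''=K_{nn'}$ and $G_{nn'}(0)=0$, and let $\theta_n(E)={\rm arccosh}(E/M_n)$. Up to exponentially small terms,

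$$
\mathcal L_x=\frac{\alpha h}{8\pi^3}\sum_{n,n'}\Big\langle G_{nn'}\big(\theta_n(E)+\theta_{n'}(E')\big)-G_{nn'}\big(\theta_n(E)-\theta_{n'}(E')\big)\Big\rangle,\tag{18}
$$

where $E$ and $E'$ are averaged independently.

The kernel has only integrable logarithmic singularities, at $\xi=0$. At the arguments $\theta_n\pm\theta_{n'}$ one has $2h\xi=(p_n\pm p_{n'})^2$. Every term of Eq. (18) is therefore smooth near $E=E'=\mu$, except the second one with $n=n'$. We expand the smooth terms using $d\theta_n/d\mu=1/p_n$ and $d^2\theta_n/d\mu^2=-\mu/p_n^3$. Their thermal part is $\alpha hT^2X/24\pi+O(\alpha T^4)$, with

$$
X=\sum_{n\ne n'}\frac{K_{nn'}(\theta_n+\theta_{n'})-K_{nn'}(\theta_n-\theta_{n'})}{p_n^2}
+\sum_n\frac{K_{nn}(2\theta_n)}{p_n^2}
-\sum_{n,n'}\frac{\mu}{p_n^3}\int_{\theta_n-\theta_{n'}}^{\theta_n+\theta_{n'}}\!K_{nn'}\,d\theta.\tag{19}
$$

For the remaining term we need $K_{nn}$ at small $\theta$. There $\xi\simeq M_n^2\theta^2/2h$ and $\mathcal N_{nn}\simeq m^2U-2hnV+4hW$, which equals $b_nM_n^2$ at $x=0$. Two integrals are required:

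$$
\int_0^\infty\frac{dx}x\,e^{-x}(L_nL_{n'}-1)=-H_{\max(n,n')},\qquad \int_0^\infty\frac{dx}x\,I_{n,n-1}^2=1,
$$

where $H_n$ is the harmonic number. The Laguerre generating function turns the first into a Frullani integral, and identifies it with the coefficient of $s^nt^{n'}$ in

$$
\frac1{(1-s)(1-t)}\ln\frac{(1-s)(1-t)}{1-st}.
$$

The second follows from $L^1_{n-1}=\sum_{j<n}L_j$ and orthogonality. They give

$$
K_{nn}(\theta)=b_nM_n^2\left[\ln\frac{2h}{M_n^2\theta^2}-\gamma+\kappa_n\right]+O(\theta^2\ln|\theta|),\tag{20}
$$

$$
\kappa_0=0,\qquad \kappa_n=-H_n+\frac{m^2-4hn^2}{2nM_n^2}\quad(n\ge1).
$$

Since $\int dE\,f(E+\Omega)[1-f(E)]=\Omega\,n_B(\Omega)$, the difference $\Omega=E-E'$ has the probability density $(\Omega n_B)''$. Two integrations by parts give, to leading order,

$$
\big\langle G_{nn}(\Omega/p_n)\big\rangle=\frac2{p_n^2}\int_0^\infty\! d\Omega\;\Omega\,n_B\,K_{nn}(\Omega/p_n)=\frac{\pi^2T^2}{3p_n^2}\,K_{nn}(\bar T/p_n).
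$$

Here $\ln\bar T$ is the mean of $\ln\Omega$ with weight $\Omega n_B$:

$$
\ln\bar T=\ln T+1-\gamma+\frac{\zeta'(2)}{\zeta(2)}=\ln2\pi T-\frac{\zeta'(-1)}{\zeta(-1)}.
$$

Corrections of order $T^3$ vanish because $-f'$ is symmetric about $\mu$. Adding Eqs. (13) and (15), we obtain

$$
\Delta\mathcal L_2=\frac{\alpha hT^2}{24\pi}\left\{X+Y-2\nu-\sum_nr_n\left[\ln\frac{2hp_n^2}{M_n^2\bar T^2}-\gamma+\kappa_n-2\theta_n\right]\right\}+O(\alpha T^4).\tag{21}
$$

Thus the two-loop graph alone has no finite $T^2$ coefficient.

## 4 Ring diagrams

The transverse integral in Eq. (10) is elementary. It gives $\mathcal L_{\rm ring}=T\sum_lg(2\pi lT)$, with

$$
8\pi g(\omega)=\int\frac{dk}{2\pi}\left[(q^2+R)\ln\Big(1+\frac R{q^2}\Big)-R\right].
$$

The function $g$ is even, so let $\omega>0$. Put $y_n=\omega/v_n$ and $c_n=2\alpha hr_nv_n/\pi$. Then

$$
R=m_D^2-\sum_n\frac{c_ny_n^2}{k^2+y_n^2},\qquad 1+\frac R{q^2}=\prod_{j=0}^N\frac{k^2+z_j^2}{k^2+y_j^2},
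$$

where the $z_j(\omega)$ are the positive roots of $1+\sum_na_n/(\omega^2-v_n^2z^2)=0$. Since $a_n>0$, they interlace the poles: $y_0<z_0<y_1<\dots<y_N<z_N$. Comparing the two sides at large $k$ gives $\sum(z_j^2-y_j^2)=m_D^2$. We use

$$
\int\frac{dk}{2\pi}\ln\frac{k^2+z^2}{k^2+y^2}=z-y,\qquad
\int\frac{dk}{2\pi}\frac{y^2\ln(k^2+z^2)}{k^2+y^2}=y\ln(y+z),
$$

$$
\int\frac{dk}{2\pi}\left[k^2\ln\frac{k^2+z^2}{k^2+y^2}-z^2+y^2\right]=-\frac{z^3-y^3}3,
$$

and find

$$
8\pi g=\sum_{j=0}^N\left[(\omega^2+m_D^2)(z_j-y_j)-\frac{z_j^3-y_j^3}3\right]+\sum_nc_ny_n\left[\frac12-\sum_{j=0}^N\ln\frac{y_n+z_j}{y_n+y_j}\right].\tag{22}
$$

At large frequency $g=O(m_D^4/\omega)$. The resulting logarithmic divergence does not depend on $T$, and the thermal part is the convergent sum

$$
\Delta\mathcal L_{\rm ring}=\sum_{l=-\infty}^{\infty}\left[T\,g(2\pi lT)-\int_{(2l-1)\pi T}^{(2l+1)\pi T}\frac{d\omega}{2\pi}\,g(\omega)\right].\tag{23}
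$$

For $T\gg m_D$ the term $l=0$ dominates. Since $g(0)=m_D^3/12\pi$, it gives the plasmon term $Tm_D^3/12\pi$.

For $T\ll\omega_p$ we need $g$ near the origin. As $\omega\to0$, the largest root $z_N$ tends to $m_D$. For the others $z_j/\omega\to1/w_j$, where $w_0,\dots,w_{N-1}$ are the positive roots of

$$
\sum_n\frac{b_nv_n}{v_n^2-w^2}=0,\qquad v_{j+1}<w_j<v_j.\tag{24}
$$

The $w_j$ are the velocities of the sound-like waves of Ref. [16], and they do not depend on $\alpha$. All these roots are simple, so $z_N$ and the other $z_j/\omega$ are analytic in $\omega^2$. Equation (22) is therefore a power series in $\omega$ plus a single term in $\omega\ln\omega$:

$$
g(\omega)-g(0)=\frac{\alpha h\,\omega}{4\pi^2}\left\{-\nu S+\sum_nr_n\left[\frac12-\ell_n+\ln\frac\omega{m_D}\right]\right\}+O(\omega^2),
$$

$$
S=\sum_n\frac1{v_n}-\sum_{j<N}\frac1{w_j},\qquad
\ell_n=\sum_{j<N}\ln\Big(\frac1{v_n}+\frac1{w_j}\Big)-\sum_{n'}\ln\Big(\frac1{v_n}+\frac1{v_{n'}}\Big).
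$$

By the generalized Euler–Maclaurin formula [20], a term $|\omega|^s$ with $s>0$ in the expansion at the origin contributes $2T(2\pi T)^s\zeta(-s)$ to Eq. (23). A term $|\omega|^s\ln|\omega|$ contributes the derivative of this with respect to $s$. Thus $\omega$ is replaced by $-\pi T^2/3$, $\ln\omega$ by $\ln\bar T$, and $\omega^2$ drops out:

$$
\Delta\mathcal L_{\rm ring}=\frac{\alpha hT^2}{24\pi}\left\{2\nu S+\sum_nr_n\left[\ln\frac{m_D^2}{\bar T^2}-1+2\ell_n\right]\right\}+O(T^4).\tag{25}
$$

## 5 Low-temperature expansion to order $\alpha$

Collecting Eqs. (4), (21) and (23), we have for any ratio $T/\omega_p$

$$
\boxed{\begin{aligned}
\Delta\mathcal L={}&\frac{h\nu T^2}{12}+c_4T^4+\Delta\mathcal L_{\rm ring}\\
&+\frac{\alpha hT^2}{24\pi}\left\{X+Y-2\nu-\sum_nr_n\left[\ln\frac{2hp_n^2}{M_n^2\bar T^2}-\gamma+\kappa_n-2\theta_n\right]\right\}.
\end{aligned}}\tag{26}
$$

The remainder is $O(\alpha^2\Lambda^2T^2,\ \alpha T^4,\ T^6/\Lambda^2)$. For $T\sim\omega_p\sim e\Lambda$ it is of order $e^6$, whereas the $T^2$ term of Ref. [3] leaves an error of order $e^4$.

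For $T\ll\omega_p$ we substitute Eq. (25). The logarithms of $\bar T$ cancel level by level. With $2h/m_D^2=\pi/\alpha\nu$ the result is

$$
\boxed{\Delta\mathcal L=\frac{hT^2}{12}\left(\nu+\frac\alpha{2\pi}\,C\right)+O(\alpha^2\Lambda^2T^2,\ T^4),}\tag{27}
$$

$$
\boxed{C=X+Y+2\nu(S-1)-\sum_nr_n\left[\ln\frac{\pi p_n^2}{\alpha\nu M_n^2}+1-\gamma+\kappa_n-2\theta_n-2\ell_n\right].}\tag{28}
$$

Here $X$ and $Y$ are given by Eqs. (19) and (13). The only dependence of $C$ on $\alpha$ is the explicit logarithm, which gives Eq. (1).

No $\alpha T^2\ln T$ term survives, in contrast with $B=0$ [14,15]. The reason is Eq. (7). Electrons at the Fermi points move only along the field, and the photon they exchange is screened even in the static limit.

For one occupied level, $S=1/v_0$ and $\ell_0=-\ln(2/v_0)$, so

$$
C=X+Y+\frac{2(1-v_0)}{v_0^2}-\frac{m^2}{p_0^2}\left[\ln\frac{4\pi p_0^2}{\alpha v_0m^2}+1-\gamma-2\theta_0\right].\tag{29}
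$$

This case allows an independent check of the terms other than $X$ and $Y$, which arise from forward scattering. For each $\mathbf k_\perp$ the two Fermi points support one sound mode, as in a Luttinger liquid. Its velocity $u$ solves $k_\perp^2+Re^{-x}=0$ at $\omega=iuk$, that is,

$$
u^2=\frac{v_0^2k_\perp^2+a_0e^{-x}}{k_\perp^2+a_0e^{-x}}.
$$

A one-dimensional mode has pressure $\pi T^2/6u$, so the correction is $(T^2/24)\int dk_\perp^2\,(1/u-1/v_0)$. As $\alpha\to0$, the form factor $e^{-x}$ acts as a cutoff at $k_\perp^2=2he^{-\gamma}$. Integrating by parts with $k_\perp^2=a_0(1-u^2)/(u^2-v_0^2)$ gives

$$
\frac{T^2}{24}\left\{m_D^2\Big(\frac1{v_0}-1\Big)-\frac{c_0}{2v_0}\left[\ln\frac{8hp_0^2}{a_0m^2}+1-\gamma-2\theta_0\right]\right\}.
$$

This agrees with Eq. (29), including the constant. It tests Eqs. (15), (20) and (25) together, and uses no frequency sum.

## 6 Specific heat, density and polarization operator

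For $T\ll\omega_p$ the entropy density and the specific heat coincide to leading order in $T$:

$$
c_V=\frac{hT}6\left(\nu+\frac\alpha{2\pi}\,C\right).\tag{30}
$$

This is the analogue of Gell-Mann's formula [13] for a relativistic gas in a quantizing field.

Between Landau thresholds $C$ is a smooth function of $\mu$ and $B$. The thermal corrections to the density $\rho$, the magnetization $\mathcal M$ and the static component $\Pi_{00}=e^2\partial\rho/\partial\mu$ therefore follow by differentiating Eq. (27). We display the terms containing $\lambda=(\alpha/\pi)\ln(1/\alpha)$; the $O(\alpha)$ terms are the corresponding derivatives of Eq. (28):

$$
\Delta\rho=-\frac{hT^2}{12}\sum_n\frac{b_nM_n^2}{p_n^3}\left[1-\frac\lambda{v_n}\right],\tag{31}
$$

$$
\Delta\mathcal M=\frac{eT^2}{12}\sum_nb_n\left[\frac{\mu\,(p_n^2+hn)}{p_n^3}-\frac\lambda2\left(\frac{M_n^2}{p_n^2}+\frac{2hn\mu^2}{p_n^4}\right)\right],\tag{32}
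$$

$$
\Delta\Pi_{00}=\frac{e^2hT^2}{12}\sum_nb_nM_n^2\left[\frac{3\mu}{p_n^5}-\lambda\,\frac{4\mu^2-p_n^2}{p_n^6}\right].\tag{33}
$$

The correction to the static Hall coefficient of Ref. [3] is $e\,\partial\Delta\rho/\partial B$. The one-loop parts of Eqs. (32) and (33) are one third and one half of those printed in the first paper of Ref. [3]; our values follow from differentiating the Lagrangian given there. In each of the three quantities the logarithmic correction opposes the ideal-gas term. At the physical coupling $\ln(1/\alpha)\approx4.9$ is not large, so applications should use the full coefficient (28).

The expansion has three limitations. First, like that of Ref. [3], it is not uniform as the Fermi energy approaches the edge of a level. Second, $N$ is arbitrary but fixed as $\alpha\to0$. Equation (5) requires the plasma frequency to lie below the cyclotron frequency $h/\mu$, which for a relativistic gas means $\alpha N^2\ll1$, so the limit $B\to0$ cannot be taken in Eq. (27). Third, the backscattering logarithms in the remainder become large at temperatures exponentially small in the coupling, where the normal state may be unstable [21]. Our results hold above that scale.
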